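# Succinctness of Deterministic and Unambiguous Regular Expressions via Combinatorial Proof Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the cost of removing nondeterminism and ambiguity from regular expressions. We give expressions of size $O(n)$ over two letters that can be rewritten as *deterministic* expressions, the class required by DTDs and XML Schema, but only at size at least $2^{2^n}$, even if counters are allowed. We also give expressions of size $O(n)$ for which every equivalent *unambiguous*, or merely polynomially ambiguous, expression has size $2^{2^{\Omega(n)}}$. Hence the classical doubly exponential constructions for both problems are optimal.

Neither bound can be obtained by counting states of automata. We present our proofs in a *combinatorial proof system* for regular expressions, in the style of the one that Geatti, Mansutti and Montanari devised for temporal logic, and we bound its deduction trees with two measures.

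**Keywords:** Regular expressions · Determinism · Ambiguity · Succinctness · Proof systems.

## 1 Introduction

A regular expression is *unambiguous* if every word can be matched against its letter occurrences in at most one way. It is *deterministic* if this matching can be found from left to right without looking ahead. Both restrictions matter in practice. Content models in DTDs and XML Schema must be deterministic [5,9], and exponential ambiguity is what makes backtracking matchers run in exponential time [21]. One would therefore like to rewrite a given expression into one of these classes.

There are classical algorithms for both tasks. Book, Even, Greibach and Ott [3] showed in 1971 that every expression has an unambiguous equivalent. Brüggemann-Klein and Wood [5] characterised the languages that have a deterministic expression, and showed how to construct one. Both algorithms build a deterministic finite automaton (DFA) and then turn it into an expression. Each step is exponential, so the output may be doubly exponential.

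To the best of our knowledge, the known lower bounds are only singly exponential. For ambiguity, they are inherited from automata [15,19]. For determinism, Losemann, Martens and Niewerth [16] proved that each of the two steps, taken alone, can require an exponential blow-up. Whether the two exponentials can occur together has remained open.

In this paper we show that they can, for both problems.

**Theorem 1.** *For every $n\ge1$ there is an expression $\Phi_n$ over $\{a,b\}$, of size $O(n)$, whose language has a deterministic expression. Every deterministic expression for this language, even with counters, has size at least $2^{2^n}$.*

**Theorem 2.** *For every $n\ge1$ there is an expression $\Psi_n$ over $\{a,b\}$, of size $O(n)$, such that every equivalent expression of subexponential ambiguity has size at least $2^{2^n/(28n)-1}$.*

Theorem 2 covers unambiguous, finitely ambiguous and polynomially ambiguous expressions. The two theorems match the known upper bounds, up to the constant in the top exponent.

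**Corollary 1.** *The worst-case blow-up from expressions of size $m$ to unambiguous expressions is $2^{2^{\Theta(m)}}$. The same holds for deterministic expressions, when they exist.*

XML Schema allows counters with bounds written in positional notation. In that setting the gap grows by another exponential.

**Corollary 2.** *There are expressions with counters of size $O(m)$ that have deterministic equivalents, all of which have size at least $2^{2^{2^m}}$, with or without counters.*

Our presentation follows Geatti, Mansutti and Montanari [8]. They faced a succinctness problem in linear temporal logic (LTL) on which automata give no information. They replaced formulae by deduction trees whose nodes are pairs of sets of words, and bounded these trees by following a count through the rules. We do the same for regular expressions. A node of our trees records the words that can be read from just before a subexpression, and those that can be read from just after it.

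For Theorem 1 we count the words *missing* from these two sets, and show that each letter occurrence accounts for at most one of them. For Theorem 2 we attach a vector space to each node. We measure how far one must stray from invariant subspaces to build this space one dimension at a time, and show that this quantity is at most logarithmic in the size of the tree.

*Synopsis.* Section 2 fixes the notation, and Section 3 defines $\Phi_n$ and $\Psi_n$. Section 4 presents the proof system. Sections 5 and 6 prove the two theorems and their corollaries. Section 7 explains why the usual methods stop at one exponential. Section 8 discusses related and future work.

## 2 Preliminaries

Let $\Sigma$ be a finite alphabet. For a language $X$ and a word $u$, let $u^{-1}X=\{w: uw\in X\}$. We write $\mathrm{first}(X)$ for the set of letters that begin a word of $X$. Logarithms are in base 2.

*Regular expressions.* Expressions are generated by
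$$E ::= \varepsilon \mid a \mid E+E \mid EE \mid E^* \qquad (a\in\Sigma),$$
and $L(E)$ is the language of $E$. We call $E$ *nullable* if $\varepsilon\in L(E)$. We omit the symbol $\emptyset$, which can be simplified away from any expression for a non-empty language without affecting determinism or ambiguity. Thus every subexpression has a non-empty language. The notation $E^n$ abbreviates a product of $n$ copies of $E$.

An expression *with counters* may also use $E^{[i,j]}$, with $i\in\mathbb N$ and $i\le j\le\infty$, which denotes the union of the $L(E)^r$ for $i\le r\le j$. We assume $j\ge2$, since the other counters amount to $\varepsilon$, $E$ or $E+\varepsilon$. Counters are allowed only where we say so.

The *size* of $E$ is the number of its nodes, plus the number of bits in its counter bounds. Our lower bounds hold already for the number $\mathrm{alph}(E)$ of letter occurrences.

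*Determinism and ambiguity.* The *marked* expression $\bar E$ is obtained by giving each letter occurrence of $E$ a different subscript. The map $\pi$ erases subscripts. A language $Z$ of marked words is *deterministic* if it contains no two words $upv$ and $uqw$, where $p\ne q$ are marked letters with $\pi(p)=\pi(q)$. The expression $E$ is *deterministic* if $L(\bar E)$ is. With counters, this is the weak determinism used by XML Schema [9].

For a marked language $Z$, let $\sharp Z(w)$ be the number of words in $Z$ that $\pi$ maps to $w$. Put $f_E=\sharp L(\bar E)$. Then $E$ is *unambiguous* if $f_E\le1$, and it has *subexponential ambiguity* if $\max_{|w|\le t}f_E(w)=2^{o(t)}$. Counting parse trees instead of markings gives a function at least as large, so Theorem 2 also holds under that convention.

*Proper expressions.* An expression is *proper* if it has no subexpression $H^*$ with $H$ nullable. Every expression can be made proper without changing its letter occurrences or its marked language [4]. To do so, treat each $H^*$ from the inside out, viewing $H$ as a sum. Repeatedly delete a summand $\varepsilon$, replace a summand $G^*$ by $G$, or replace a nullable summand $GG'$ by $G+G'$. If no summand remains, replace $H^*$ by $\varepsilon$.

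## 3 Two problematic families of languages

From now on $\Sigma=\{a,b\}$.

*The expressions $\Phi_n$.* We name the four words of length two as follows:
$$\mathtt 0=ab,\qquad \mathtt 1=ba,\qquad \circ=aa,\qquad \bullet=bb.$$
The first two are *digits* and the last two are *separators*. Let $D=\mathtt0+\mathtt1$, $S=\circ+\bullet$ and $\Delta=D+S$. For $0\le i<2^n$, let $\mathrm{bin}(i)$ be the $n$-digit representation of $i$, least significant digit first. Define
$$K_n=\{\,s_0\,\mathrm{bin}(0)\,s_1\,\mathrm{bin}(1)\cdots s_{2^n-1}\,\mathrm{bin}(2^n-1)\;:\;s_0,\dots,s_{2^n-1}\in\{\circ,\bullet\}\,\}.$$
So $K_n$ is a binary counter with a free choice before each value. Following the technique of Meyer and Stockmeyer [18], we describe its complement by listing the possible errors. The expression $\Phi_n$ is the sum of:

1. $\Delta^*(a+b)$;
2. $\varepsilon+D\Delta^*+S\,\mathtt0^*\mathtt1\,\Delta^*$;
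3. $\Delta^*S(D+\varepsilon)^{n-1}(\varepsilon+S\Delta^*)+\Delta^*D^{n+1}\Delta^*$;
4. $\Delta^*\mathtt0D^*+\Delta^*S\,\mathtt1^*S\Delta^*$;
5. $\Delta^*S\,\mathtt1^*(\mathtt0\Delta^n\mathtt0+\mathtt1\Delta^n\mathtt1)\Delta^*+\Delta^*\mathtt0D^*(\mathtt0\Delta^n\mathtt1+\mathtt1\Delta^n\mathtt0)\Delta^*$.

Its size is $O(n)$.

**Lemma 1.** *We have $L(\Phi_n)=\Sigma^*\setminus K_n$, and this language has a deterministic expression. The set $K_n$ consists of $2^{2^n}$ words of the same length, no two of which differ in exactly one position.*

*Proof.* A word avoids items 1–3 exactly when it is a non-empty sequence of blocks, each made of a separator and $n$ digits, whose first block has value $0$. Such a word avoids item 4 exactly when its last block, and no other, has value $2^n-1$. It avoids item 5 exactly when, from each block to the next, the digits preceded in their block only by ones are flipped and the others are kept. This is the rule for adding one. Hence the words outside $L(\Phi_n)$ are those of $K_n$.

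Two distinct words of $K_n$ differ in some separator, and thus in at least two positions. Finally, let $t$ be the length of the words in $K_n$. Put $G_u=(a+b)^*$ for $|u|=t+1$. For $|u|\le t$, put $G_u=aG_{ua}+bG_{ub}$, with an extra summand $\varepsilon$ if $u\notin K_n$. Then $G_\varepsilon$ is a deterministic expression for $\Sigma^*\setminus K_n$. ∎

*The expressions $\Psi_n$.* Let $\Gamma=\{0,1\}^2$. Let $M_n\subseteq\Gamma^*$ be the set of words $(x_1,y_1)\cdots(x_m,y_m)$ such that $x_i\ne y_{i+n}$ for some $i\le m-n$. With $A_x=(x,0)+(x,1)$ and $B_y=(0,y)+(1,y)$, it is defined by
$$\Gamma^*\,(A_0\Gamma^{n-1}B_1+A_1\Gamma^{n-1}B_0)\,\Gamma^*.$$
Take a new letter $\diamond$ and an injective map $h:\Gamma\cup\{\diamond\}\to\Sigma^3$, extended to a morphism. Substituting in the expression above gives an expression $\Psi_n$ of size $O(n)$ with
$$L(\Psi_n)=h\big((M_n\diamond)^*\big).$$
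The language $M_n$ is already hard for unambiguous expressions. The outer star makes it hard for all expressions of subexponential ambiguity.

## 4 A combinatorial proof system for regular expressions

### 4.1 The proof system

A *term* is a pair $\langle X,Y\rangle$ of non-empty languages. It asserts that $X=L(F)\,Y$ for some expression $F$. We call $Y$ the *continuation*. The rules are:

$$\text{Empty}\ \frac{}{\langle Y,Y\rangle}\qquad\quad \text{Letter}\ \frac{}{\langle cY,Y\rangle}\ \ (c\text{ a letter})$$

$$\text{Or}\ \frac{\langle X_1,Y\rangle\quad\langle X_2,Y\rangle}{\langle X_1\cup X_2,Y\rangle}\qquad\quad \text{Concat}\ \frac{\langle X,Z\rangle\quad\langle Z,Y\rangle}{\langle X,Y\rangle}$$

$$\text{Star}\ \frac{\langle X',X\rangle}{\langle X,Y\rangle}\ \ (X=X'\cup Y,\ X'\ne X)\qquad\quad \text{Count}\ \frac{\langle W,\{\varepsilon\}\rangle}{\langle W^{[i,j]}Y,Y\rangle}$$

A *deduction tree* is a finite tree of rule applications with no unproved premise. For instance, let $X=L(a^*b)$. Concat derives $\langle X,\{\varepsilon\}\rangle$ from $\langle X,\{b\}\rangle$ and $\langle\{b\},\{\varepsilon\}\rangle$. The second premise is an instance of Letter. The first follows by Star from $\langle aX,X\rangle$, which is again an instance of Letter.

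**Theorem 3.** *A term $\langle X,Y\rangle$ has a deduction tree with $s$ rules if and only if $X=L(F)Y$ for a proper expression $F$, possibly with counters, that has $s$ nodes. The Letter and Count rules of the tree correspond to the letter occurrences and the counters of $F$.*

*Proof.* Both directions are by induction, matching each rule with the operator it is named after. Only Star needs an argument.

Suppose that $X'=L(H)X$, $X=X'\cup Y$ and $X'\ne X$. Then $H$ is not nullable, as otherwise $X\subseteq X'$. By Arden's lemma, the equation $X=L(H)X\cup Y$ has the unique solution $L(H)^*Y$.

Conversely, let $X=L(H)^*Y$ with $H$ not nullable, and put $X'=L(H)X$. Then $X=X'\cup Y$, and a shortest word of $X$ does not belong to $X'$. ∎

For a proper expression $E$, let $\mathcal T(E)$ be the resulting deduction tree for $\langle L(E),\{\varepsilon\}\rangle$. We identify its nodes with the occurrences $F$ of subexpressions of $E$. The term at $F$ is written $\langle X_F,Y_F\rangle$, so that $X_F=L(F)Y_F$. The tree $\mathcal T(\bar E)$ has the same shape. Its terms are written $\langle\bar X_F,\bar Y_F\rangle$, and $\pi$ maps them to those of $\mathcal T(E)$.

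### 4.2 Connections with formula-size games

The system of [8] is a one-player form of the games of Adler and Immerman [1]. Its terms consist of words to be accepted and words to be rejected. Vilander [20] gave a game of this kind for regular expressions.

Determinism and ambiguity depend on how a subexpression interacts with what follows it. For this reason the second component of our terms is a continuation, in the sense of Berry and Sethi [2]. The rejected words reappear in Section 5 as *holes*.

We use the trees as in [8]. We assign a number to each node, bound it at the leaves, and show that it is sub-additive along the rules, treating separately the cases where sub-additivity is in doubt. The value at the root then bounds the number of leaves from below.

## 5 The doubly exponential lower bound for $\Phi_n$

Throughout this section, $E$ is a deterministic expression with counters and $L=L(E)$. We write every star as a counter $[0,\infty]$, so $E$ is proper. A node of $\mathcal T(E)$ is *outer* if it is not strictly inside a counter. The outer nodes form a tree with inner rules Or and Concat, whose leaves carry Empty, Letter or Count.

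### 5.1 Setting up the outer nodes

Write $X'\sqsubseteq X$ if $X'\subseteq X$ and $c^{-1}X'=c^{-1}X$ for every $c\in\mathrm{first}(X')$. This relation is transitive, and $X'\sqsubseteq X$ implies $v^{-1}X'\sqsubseteq v^{-1}X$ for every word $v$.

**Lemma 2.** *Let $F$ be an outer node. Then:*

1. *$Y_F\sqsubseteq v^{-1}X_F$ for every $v\in L(F)$;*
2. *$X_F\sqsubseteq u^{-1}L$ for some word $u$;*
3. *$\bar X_F$ is deterministic, and no letter of $\bar F$ occurs in $\bar Y_F$.*

*Proof.* We first work with marked words. Since $F$ is outer, $\bar Y_F$ is a product of languages of subexpressions to the right of $F$, so it uses no letter of $\bar F$. Hence, for $\bar v\in L(\bar F)$ and $q\in\mathrm{first}(\bar Y_F)$, we have $(\bar vq)^{-1}\bar X_F=q^{-1}\bar Y_F$. This gives
$$\bar Y_F\sqsubseteq\bar v^{-1}\bar X_F. \tag{1}$$

If $F=F_1+F_2$, then $\bar X_{F_i}\sqsubseteq\bar X_F$. Indeed, let $q\in\mathrm{first}(\bar X_{F_i})$. If $q$ occurs in $\bar F_i$, it begins no word contributed by the other summand. Otherwise $F_i$ is nullable, and both quotients by $q$ equal $q^{-1}\bar Y_F$.

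If $F=F_1F_2$, then $\bar X_{F_1}=\bar X_F$. Also $\bar X_{F_2}=\bar Y_{F_1}\sqsubseteq\bar v^{-1}\bar X_F$ for any $\bar v\in L(\bar F_1)$, by (1). Going down from the root, we obtain for every outer $F$ a marked word $\bar u$ with
$$\bar X_F\sqsubseteq\bar u^{-1}L(\bar E). \tag{2}$$
Quotients and subsets of deterministic languages are deterministic, so item 3 follows.

It remains to erase the marks. Let $Z$ be deterministic and $\emptyset\ne Z'\sqsubseteq\bar w^{-1}Z$. Distinct prefixes of words of $Z$ have distinct images under $\pi$. Therefore $\pi(\bar w)^{-1}\pi(Z)=\pi(\bar w^{-1}Z)$, and the same holds with $\bar wp$ in place of $\bar w$, for each $p\in\mathrm{first}(Z')$. As $Z'$ is deterministic too, it follows that $\pi(Z')\sqsubseteq\pi(\bar w)^{-1}\pi(Z)$. Applied to (1) and (2), this gives items 1 and 2. ∎

The next lemma will handle the rule Count.

**Lemma 3.** *Let $G$ be an expression with counters in which no letter occurs twice. If $p$ is a letter and $L(G)$ contains $p$ and $ppy$, then it contains $py$.*

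*Proof.* We use induction on $G$. The base cases are vacuous. If $G$ is a sum, both words belong to the summand in which $p$ occurs.

Let $G=G_1G_2$. If $p$ occurs in $G_1$, then $p\in L(G_1)$, and $ppy=(ppy')y''$ with $ppy'\in L(G_1)$ and $y''\in L(G_2)$. We apply the induction hypothesis to $G_1$. If $p$ occurs in $G_2$, then $G_1$ is nullable and both words lie in $L(G_2)$. We apply the induction hypothesis to $G_2$.

Let $G=H^{[i,j]}$. From $p\in L(G)$ we get that $p\in L(H)$, and that $i\le1$ or $H$ is nullable. So $L(G)$ contains every product of between $1$ and $j$ words of $L(H)$. Write $ppy$ as a product of at most $j$ non-empty words of $L(H)$. If the first factor is $p$, drop it. Otherwise it begins with $pp$, and we shorten it by the induction hypothesis. ∎

### 5.2 Each letter occurrence accounts for at most one hole

A *hole* of $X$ is a non-empty word that is not in $X$, although its first letter is in $\mathrm{first}(X)$. We write $\mathrm{hol}(X)$ for the set of holes of $X$.

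**Lemma 4.** *Let $K\subseteq\Sigma^t$, with $t\ge1$, contain no two words that differ in exactly one position. If $L=\Sigma^*\setminus K$, then $\mathrm{alph}(E)\ge|K|$.*

*Proof.* Consider an outer node $F$ with term $\langle X,Y\rangle$, and let $u$ be given by Lemma 2. Items 2 and 1 of that lemma give, respectively:

- **(H1)** A word $z$ whose first letter is in $\mathrm{first}(X)$ is a hole of $X$ if and only if $uz\in K$. In particular, all holes of $X$ have the same length.
- **(H2)** $v\cdot\mathrm{hol}(Y)\subseteq\mathrm{hol}(X)$ for every $v\in L(F)$.

Both sets of holes are therefore finite, and we can define
$$\omega(F)=|\mathrm{hol}(X)|-|\mathrm{hol}(Y)|.$$
At the root, $\omega(E)=|K|$. We prove $\omega(F)\le\mathrm{alph}(F)$ by induction on the outer nodes.

**Case: rule Empty.** Here $\omega(F)=0$.

**Case: rule Letter.** Here $X=cY$, so $Y=(uc)^{-1}L$. This language is cofinite, so its holes are all its missing words except possibly $\varepsilon$. As $\mathrm{hol}(X)=c\,(\Sigma^*\setminus Y)$, we get $\omega(F)\le1$.

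**Case: rule Concat.** The holes of the middle language cancel, so $\omega(F_1F_2)=\omega(F_1)+\omega(F_2)$.

**Case: rule Or.** Let $F=F_1+F_2$. Every hole of $X$ is a hole of $X_{F_1}$ or of $X_{F_2}$. If $Y$ has no holes, this gives $\omega(F)\le\omega(F_1)+\omega(F_2)$.

Suppose instead that $Y$ has a hole $z$. We show that $L(F)$ is a single word. Then $X=X_{F_1}$ and $\omega(F)=\omega(F_1)$, which suffices.

By (H1) and (H2), we have $uvz\in K$ for every $v\in L(F)$. So all words of $L(F)$ have the same length $\ell$. Assume $\ell\ge2$, and let $c$ be the first letter of one of them. By (H1), $X=L(F)Y$ contains all sufficiently long words that begin with $c$. Hence $L(F)$ contains $cy$ for *every* $y\in\Sigma^{\ell-1}$. Two of the words $ucyz\in K$ then differ in exactly one position, a contradiction.

So $\ell\le1$. Two distinct words of $L(F)$ would again give two words of $K$ that differ in exactly one position. Thus $L(F)$ is a single word.

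**Case: rule Count.** Let $F=H^{[i,j]}$, and let $z$ be a hole of $X$ with first letter $c$. As $\bar X_F$ is deterministic, there is a unique $p\in\mathrm{first}(\bar X_F)$ with $\pi(p)=c$. If $p$ does not occur in $\bar F$, then $F$ is nullable and $c\in\mathrm{first}(Y)$, so $z$ is a hole of $Y$.

Suppose that $p$ occurs in $\bar F$. We claim that $z=c$. Otherwise, the words $c$ and $cz$ both differ in length from $z$, so they belong to $X$ by (H1).

From $c\in X$ we get $p\in L(\bar F)$ and $\varepsilon\in\bar Y_F$. Hence $p\in L(\bar H)$, and either $i\le1$ or $H$ is nullable. Since $j\ge2$, it follows that $pp\in L(\bar F)$, and so $pp\in\bar X_F$.

The word $cz$ begins with $cc$. By determinism, its marking in $\bar X_F$ begins with $pp$. As $p$ does not occur in $\bar Y_F$, this marking has the form $ppy\,y'$, with $ppy\in L(\bar F)$ and $y'\in\bar Y_F$. Lemma 3 gives $py\,y'\in\bar X_F$. Erasing the marks yields $z\in X$, a contradiction.

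Thus every hole of $X$ is a hole of $Y$ or a single letter that occurs in $F$. Therefore $\omega(F)\le\mathrm{alph}(F)$. ∎

Lemmas 1 and 4 together prove **Theorem 1**.

For **Corollary 2**, note that $\Phi_n$ depends on $n$ only through a constant number of powers. Writing these with counters gives an equivalent expression of size $O(\log n)$. Now take $n=2^m$.

## 6 Theorem 2: a doubly exponential lower bound for disambiguation

### 6.1 A sub-additive measure

We work with finite-dimensional real vector spaces of functions from words to $\mathbb R$. For a word $u$, let $(\partial_uf)(w)=f(uw)$. For a space $V$, let $\partial V$ be the sum of the spaces $\partial_cV$ over all letters $c$. The *boundary* of $V$ is
$$\mathrm{bd}(V)=\dim(V+\partial V)-\dim V.$$
We call $V$ *closed* if $\mathrm{bd}(V)=0$.

A *sweep* of $V$ is a chain $0=V_0\subseteq V_1\subseteq\dots\subseteq V_r=V$ in which each step increases the dimension by at most one. The *width* $\mathrm{wd}(V)$ is the minimum, over all sweeps, of $\max_i\mathrm{bd}(V_i)$.

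For $v\in\Sigma^*$ and a function $f$ on $\Sigma^*$, define a function $\Lambda_vf$ on $\Gamma^*$ by $(\Lambda_vf)(w)=f(h(w)\,v)$.

**Lemma 5.**

1. *$\mathrm{wd}(U+V)\le\max\{\mathrm{wd}(U),\ \mathrm{wd}(V)+\mathrm{bd}(U)\}$.*
2. *If $U\subseteq V$ and $U$ is closed, then $\mathrm{wd}(U)\le\mathrm{wd}(V)$.*
3. *If $V$ is a closed space of functions on $\Sigma^*$, then $\Lambda_vV$ is closed and $\mathrm{wd}(\Lambda_vV)\le7\,\mathrm{wd}(V)$.*

*Proof.* Let $(V_i)$ be an optimal sweep of $V$.

(1) Follow an optimal sweep of $U$, and continue with the spaces $U+V_i$. We have $\mathrm{bd}(U+V_i)\le\mathrm{bd}(U)+\mathrm{bd}(V_i)$.

(2) The spaces $U_i=U\cap V_i$ form a sweep of $U$. As $U$ is closed, $U_i+\partial U_i\subseteq U\cap(V_i+\partial V_i)$. The dimension of the latter space exceeds that of $U_i$ by at most $\mathrm{bd}(V_i)$.

(3) Write $V_i+\partial V_i=V_i+B$, with $\dim B=\mathrm{bd}(V_i)$. For every $u\in\Sigma^3$ we have
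$$\partial_uV_i\subseteq V_i+B+\partial B+\partial\partial B.$$
Since $|\Sigma|=2$, the last three summands have total dimension at most $(1+2+4)\dim B$. Moreover, $\partial_\gamma\Lambda_v=\Lambda_v\partial_{h(\gamma)}$ for $\gamma\in\Gamma$. Hence $\mathrm{bd}(\Lambda_vV_i)\le7\,\mathrm{bd}(V_i)$, which gives both claims. ∎

**Lemma 6.** *For every expression $E$ with $\mathrm{alph}(E)\ge1$, there is a closed space $V$ that contains $f_E$ and satisfies $\mathrm{wd}(V)\le1+\log\mathrm{alph}(E)$.*

*Proof.* We may assume that $E$ is proper. For a marked letter $p$, let $\langle pC_p,C_p\rangle$ be the term at its leaf in $\mathcal T(\bar E)$. For a node $F$, let $V_F$ be the span of the functions $\sharp(pC_p)$, for $p$ occurring in $\bar F$.

*Claim 1. For every node $F$, we have $\sharp\bar X_F\in V_F+\mathbb R\,\sharp\bar Y_F$.*

For $p\in\mathrm{first}(L(\bar F))$ we have $(p^{-1}L(\bar F))\,\bar Y_F=C_p$. This is the observation of Berry and Sethi [2], and it follows by induction on $F$. Sums are immediate. For products, use $\bar Y_{F_1}=L(\bar F_2)\bar Y_F$ and $\bar Y_{F_2}=\bar Y_F$. For $F=H^*$, use $p^{-1}L(\bar F)=(p^{-1}L(\bar H))L(\bar F)$ and $\bar Y_H=L(\bar F)\bar Y_F$.

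Consequently, $\bar X_F$ is the union of the sets $pC_p$ for $p\in\mathrm{first}(L(\bar F))$, together with $\bar Y_F$ if $F$ is nullable. Now observe:

> (∗) The continuation of a premise of $F$ is $\bar Y_F$, or $\bar X_F$ (rule Star), or $\bar X_{F_2}$ for a right premise $F_2$ with continuation $\bar Y_F$ (rule Concat).

Going down from the root, it follows that every continuation is a union of sets $pC_p$ and possibly $\{\varepsilon\}$. All these sets are pairwise disjoint. So $\bar X_F$ is a disjoint union of some sets $pC_p$ with $p$ in $\bar F$, and of $\bar Y_F$ if $F$ is nullable. This proves the claim.

*Claim 2. For every node $F$, we have $\partial V_F\subseteq V_F+\mathbb R\,\sharp\bar Y_F$. Hence $\mathrm{bd}(V_F)\le1$.*

For Empty, $V_F=0$. For Letter, $\partial_c\,\sharp(pC_p)$ is $\sharp C_p$ or $0$. For the other rules, $V_F$ is the sum of the spaces $V_G$ of the premises $G$. By (∗) and Claim 1, each $\sharp\bar Y_G$ lies in $V_F+\mathbb R\,\sharp\bar Y_F$. The claim follows by induction.

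Now define $\omega(F)=2^{\mathrm{wd}(V_F)-1}$ if $V_F\ne0$, and $\omega(F)=0$ otherwise. This measure is $0$ at Empty and at most $1$ at Letter. It is unchanged by Star.

Consider Or or Concat. If the space of one premise is zero, $\omega(F)$ equals the measure of the other premise. Otherwise, let $w_1\ge w_2$ be the widths of the two spaces. By Claim 2 and Lemma 5(1), $\mathrm{wd}(V_F)\le\max\{w_1,w_2+1\}$. Since
$$2^{\max\{w_1,\,w_2+1\}}\le2^{w_1}+2^{w_2},$$
the measure is sub-additive. Therefore $\omega(E)\le\mathrm{alph}(E)$.

Finally, let $\delta=\sharp\{\varepsilon\}$ and $V=\mathbb R\delta+V_E$. All derivatives of $\delta$ by letters vanish. So $V$ is closed by Claim 2, it contains $f_E$ by Claim 1, and $\mathrm{wd}(V)\le\mathrm{wd}(V_E)$ by Lemma 5(1). ∎

### 6.2 The language $M_n$ requires exponential width

Let $\chi$ be the characteristic function of $M_n$.

**Lemma 7.** *Every closed space $W$ of functions on $\Gamma^*$ that contains $\chi$ has width at least $2^n/(4n)$.*

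*Proof.* Let $N=2^n$. For $s\in\{0,1\}^n$, let $q_s$ be the characteristic function of the set of words $(x_1,y_1)\cdots(x_m,y_m)$ such that $y_1\cdots y_m$ is a prefix of $s\,x_1\cdots x_m$.

For $u\in M_n$, the function $\partial_u\chi$ is the constant $1$. For $u=(s_1,0)\cdots(s_n,0)$, it is $1-q_s$. So $W$ contains every $q_s$. These functions are linearly independent, as is seen by evaluating them on words of length $n$. Moreover,
$$\partial_{(x,y)}\,q_{s_1\cdots s_n}=\begin{cases}q_{s_2\cdots s_nx}&\text{if }y=s_1,\\0&\text{otherwise.}\end{cases}$$
Their span $Q$ is thus closed and has dimension $N$. Every sweep of $Q$ contains a space of dimension $N/2$. By Lemma 5(2), it suffices to show that every $U\subseteq Q$ of dimension $N/2$ has $\mathrm{bd}(U)\ge N/(4n)$.

Identify $Q$ with $(\mathbb R^2)^{\otimes n}$ by $q_s=e_{s_1}\otimes\dots\otimes e_{s_n}$, and declare the $q_s$ orthonormal. For a $2\times2$ matrix $A$, the operator $D_A=\sum_{x,y}A_{xy}\,\partial_{(x,y)}$ acts by
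$$v_1\otimes v_2\otimes\dots\otimes v_n\ \mapsto\ v_2\otimes\dots\otimes v_n\otimes Av_1 .$$
Hence $D_{A_n}\cdots D_{A_1}=A_1\otimes\dots\otimes A_n$.

For an operator $T$ on $Q$, let $\mathrm{ex}(T)=\dim(U+TU)-\dim U$. We have $\mathrm{ex}(D_A)\le\mathrm{bd}(U)$. We also have $\mathrm{ex}(TT')\le\mathrm{ex}(T)+\mathrm{ex}(T')$, because $T'U\subseteq U+B$ implies $TT'U\subseteq TU+TB$. It follows that
$$\mathrm{ex}(A_1\otimes\dots\otimes A_n)\le n\cdot\mathrm{bd}(U). \tag{3}$$

For $\sigma,\tau\in\{0,1\}^n$, consider the orthogonal operator $T_{\sigma,\tau}:q_s\mapsto(-1)^{\sigma\cdot s}q_{s\oplus\tau}$. It is a tensor product of $2\times2$ matrices. Let $P$ be the orthogonal projection onto $U$. Then $P_{\sigma,\tau}=T_{\sigma,\tau}PT_{\sigma,\tau}^{\top}$ is the orthogonal projection onto $T_{\sigma,\tau}U$.

Averaging $P_{\sigma,\tau}$ over $\sigma$ cancels its off-diagonal entries. Averaging over $\tau$ then makes every diagonal entry equal to $\mathrm{tr}(P)/N=1/2$. So the average of $\mathrm{tr}(PP_{\sigma,\tau})$ is $N/4$. Fix $\sigma,\tau$ for which this trace is at most $N/4$.

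The operator $PP_{\sigma,\tau}P$ has the same trace. It is positive semidefinite, and it is the identity on $U\cap T_{\sigma,\tau}U$. So this intersection has dimension at most $N/4$, and $\mathrm{ex}(T_{\sigma,\tau})\ge N/4$. Now (3) gives the required bound. ∎

### 6.3 From subexponential ambiguity to the function $\chi$

**Lemma 8.** *Let $E$ be an expression of subexponential ambiguity that is equivalent to $\Psi_n$, and let $V$ be a closed space containing $f_E$. Then $\chi$ belongs to a closed space $W$ with $\mathrm{wd}(W)\le7\,\mathrm{wd}(V)$.*

*Proof.* Let $W=\sum_{v\in\Sigma^*}\Lambda_vV$. For $g\in V$, the value $(\Lambda_vg)(w)$ is obtained by evaluating $\partial_{h(w)}g\in V$ at $v$. Finitely many evaluations span all the others on $V$, so finitely many summands suffice to obtain $W$. By items 3 and 1 of Lemma 5, $W$ is closed and $\mathrm{wd}(W)\le7\,\mathrm{wd}(V)$.

It remains to show that $\chi\in W$. The space $W+\mathbb R\chi$ has finite dimension. So there is $\ell>n$ such that its elements are determined by their values on $\Gamma^{\le\ell}$. Let $R=M_n\cap\Gamma^{\le\ell}$, a finite non-empty set. For $r\ge1$ and $w_1,\dots,w_r\in\Gamma^*$, put
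$$\varphi(w_1,\dots,w_r)=f_E\big(h(w_1\diamond\cdots w_r\diamond)\big).$$
On $R^r$ we have $1\le\varphi\le2^{o(r)}$, as $r\to\infty$ with $\ell$ fixed. Let $Z_r\ge|R|^r$ be the sum of $\varphi$ over $R^r$. Define
$$g_r(w)=\frac{|R|}{rZ_r}\sum_{i=1}^r\ \sum_{(w_j)_{j\ne i}\in R^{r-1}}\varphi(w_1,\dots,w_{i-1},w,w_{i+1},\dots,w_r).$$
Each summand has the form $\Lambda_v\partial_uf_E$, so $g_r\in W$.

If $w\notin M_n$, every summand vanishes, and $g_r(w)=0$.

Let $w\in R$. Then $g_r(w)/|R|$ is the expected fraction of indices $i$ with $w_i=w$, when $(w_1,\dots,w_r)\in R^r$ is drawn with probability $\varphi/Z_r$. Fix $\eta>0$. Under the uniform distribution, this fraction differs from $1/|R|$ by more than $\eta$ with probability at most $2e^{-2\eta^2r}$, by Hoeffding's inequality. Under $\varphi/Z_r$, probabilities are larger by a factor of at most $2^{o(r)}$, so this probability still tends to $0$. Hence $g_r(w)\to1$.

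Thus $g_r$ converges to $\chi$ on $\Gamma^{\le\ell}$. The restrictions of the elements of $W$ to this finite set form a linear subspace, which contains its limit points. So some $g\in W$ agrees with $\chi$ on $\Gamma^{\le\ell}$. By the choice of $\ell$, we have $g=\chi$. ∎

*Proof of Theorem 2.* Let $E$ be equivalent to $\Psi_n$ and of subexponential ambiguity. Take $V$ from Lemma 6 and $W$ from Lemma 8. By Lemma 7,
$$\frac{2^n}{4n}\le\mathrm{wd}(W)\le7\,\mathrm{wd}(V)\le7\,(1+\log\mathrm{alph}(E)).$$
Hence $\mathrm{alph}(E)\ge2^{2^n/(28n)-1}$. ∎

*Proof of Corollary 1.* The lower bounds are Theorems 1 and 2. For the upper bounds, an expression of size $m$ has a minimal DFA of size $N=2^{O(m)}$. State elimination turns this DFA into an unambiguous expression [3], of size $2^{O(N)}$. If a deterministic expression exists, the construction of [5] produces one of size at most exponential in a polynomial of $N$. ∎

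## 7 The automata method does not work

The standard way to prove that restricted expressions are large is to pass to automata. A deterministic expression with $m$ letter occurrences gives a DFA with $m+1$ states, apart from a sink. Likewise, an unambiguous expression gives an unambiguous automaton with $m+1$ states. But every expression of size $O(n)$ has a DFA with $2^{O(n)}$ states. Counting states therefore cannot give more than one exponential, for any choice of languages.

The known doubly exponential bounds for regular expressions, such as those for complementation [10,12], do not apply either. They show that *all* expressions for some language are large, whereas our languages have expressions of linear size.

Nor can the proof of Theorem 1 be replaced by an argument that only uses unambiguity.

**Proposition 1.** *The language $L(\Phi_n)$ has an unambiguous expression of size $2^{O(n)}$.*

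*Proof.* We have $K_n=B_1\cdots B_r$, where $r=(n+1)2^n$ and each $B_i\subseteq\Sigma^2$ has one or two elements. Classify the words outside $K_n$ by the number of their initial two-letter blocks that lie in $B_1,B_2,\dots$ This gives the unambiguous expression
$$\sum_{i=0}^{r-1}B_1\cdots B_i\,\big(\varepsilon+\Sigma+(\Sigma^2\setminus B_{i+1})\Sigma^*\big)\ +\ B_1\cdots B_r\,\Sigma\,\Sigma^*,$$
whose size is $O(r^2)$. ∎

## 8 Related and Future Work

*Lower bounds for expressions.* Ehrenfeucht and Zeiger [6] proved that expressions can be exponentially larger than automata. Gelade and Neven [10] and Gruber and Holzer [12] obtained doubly exponential bounds for complementation, by describing the errors in encoded walks of an exponentially large graph. The language $M_n$ follows this pattern. Short expressions that omit only very long words appear in [7,18]. The closest work on determinism is [16], whose exponential bounds Theorem 1 improves.

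*Measures on deduction trees.* The proof-system viewpoint is that of Geatti, Mansutti and Montanari [8], who trace the use of sub-additive measures to Grohe and Schweikardt [11]. Lemma 6 is a linear-algebraic counterpart of the logarithmic bound on star height in [12]. Hrubeš and Wigderson [13] use a similar bound on nested inversions for non-commutative formulas with division.

*Ambiguity and linear algebra.* Rank arguments for unambiguous automata go back to Schmidt [19]. Iterating a hard language to defeat polynomial ambiguity is known for automata from Leung [15] and Hromkovič et al. [14]. Lemma 7 is a dimension-expansion statement. Its use of projections follows Lubotzky and Zelmanov [17], and its averaging step is the standard average over Pauli operators.

*Open problems.* Theorem 1 allows counters in the target expression, but Theorem 2 does not. We do not know whether counters can save an exponential in disambiguation. We also leave open the cost of determinising an expression that is already unambiguous.
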